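\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=black]{hyperref}

\numberwithin{equation}{section}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{rema}[prop]{Remark}

\newcommand{\BC}{\mathbf{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\ang}[1]{\langle #1\rangle}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Imag}{Im}
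\DeclareMathOperator{\Span}{span}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title[Integrability of Lawson--Osserman Cone via Curl]{Integrability of Lawson--Osserman Cone via the Curl Operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper, we give a short proof of the theorem of Ding--Zhang that the Lawson--Osserman cone in $\RR^7$ is integrable, and that the nonpositive eigenvalues of the Jacobi operator of its link are $-\frac{15}{4}$, $-3$, $0$, with multiplicities $1$, $7$, $17$. The cross product of $\RR^7$ expresses the Jacobi operator through the curl operator, and a single component of each curl eigenfield solves a scalar Laplace equation. The theorem is then read off from the first three eigenvalues of the Laplacian on functions, with no matrix or computer calculation.
\end{abstract}

\maketitle

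\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Consider a minimal cone in Euclidean space with a smooth closed link $\Sigma$. Allard--Almgren \cite{AA} showed that such a cone, if it occurs as a tangent cone with multiplicity one, is the only tangent cone, provided each Jacobi field on $\Sigma$ is the velocity of a family of minimal submanifolds of the sphere. Simon \cite{Simon83} later removed this proviso. His work on cylindrical tangent cones \cite{Simon94} uses a more restrictive hypothesis, which includes the following:
\begin{center}
($\ddagger$)\qquad on the cone, each $1$-homogeneous Jacobi field comes from a rotation,\\ and each $0$-homogeneous Jacobi field comes from a translation.
\end{center}
As in \cite{DZ}, a cone with this property is called \emph{integrable}. The quadratic minimal hypercones are examples \cite{AA,SS}. In higher codimension the Jacobi equation is a system, and ($\ddagger$) is harder to test.

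A basic example in higher codimension is the \emph{Lawson--Osserman cone} $\BC\subset\RR^7$. It is the graph of $y\mapsto\frac{\sqrt5}{2}|y|\,\eta(y/|y|)$ over $\RR^4=\CC^2$, where
\[
\eta:\Sph^3\to\Sph^2,\qquad \eta(z_1,z_2)=(|z_1|^2-|z_2|^2,\,2z_1\bar z_2)
\]
is the Hopf map. Lawson--Osserman \cite{LO} proved that $\BC$ is minimal, and Harvey--Lawson \cite{HL} that it is coassociative. Thus its link $M=\BC\cap\Sph^6$ is Lagrangian in the nearly K\"ahler sphere $\Sph^6$. Lotay \cite{Lotay} found that the infinitesimal Lagrangian deformations of $M$ form a space of dimension $10$. For arbitrary normal variations, Ding--Zhang \cite[Theorem 1.1]{DZ} recently obtained the following result.

\begin{theo}\label{main}
The nonpositive eigenvalues of the Jacobi operator of $M$ in $\Sph^6$ are $-\frac{15}{4}$, $-3$ and $0$, with multiplicities $1$, $7$ and $17$, respectively. The eigenfields for $-3$ are the normal parts of constant vectors of $\RR^7$, and the Jacobi fields are the normal parts of Killing fields of $\Sph^6$. In particular, $\BC$ satisfies $(\ddagger)$.
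\end{theo}

From Theorem \ref{main} they deduce the rigidity of $M$ and the optimal decay rates for minimal submanifolds asymptotic to $\BC$. Their proof of the theorem computes the connection in a global frame and splits the Jacobi operator along spherical harmonics. An estimate excludes the degrees $k\geq5$. There remain five matrices, of orders $3$, $12$, $27$, $48$ and $75$, the last of which is treated by computer.

Our proof replaces these steps by two identities. The first (Proposition \ref{jacobi}) says that, once normal fields are identified with tangent fields by the cross product, the negative of the Jacobi operator is
\[
(\curl+1)(\curl-3)-\nabla\Div .
\]
So, apart from gradients, only curl eigenvalues $\kappa\in[-1,3]$ matter. The second (see Lemma \ref{curl}) says that if $\curl X=\kappa X$ with $\kappa\neq0$, then the component $f$ of $X$ along the Hopf fibers satisfies
\[
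-\Delta f=\kappa\big(\kappa-\tfrac12\big)f .
\]
The first three eigenvalues of $-\Delta$ are $0$, $3$, $\frac{15}{2}$, with multiplicities $1$, $7$, $8$. Allowing for two eigenfields with $f=0$, we get the upper bounds $1$, $7$ and $8+2+7$, where the last $7$ counts gradients. The direction of the fibers, the translations and the rotations attain these bounds.

\begin{rema}
Neither identity is new. The first is the operator form of the second variation formula of L\^e--Schwachh\"ofer \cite[Theorem 3.8]{LS}; see also the earlier work of Palmer \cite{Palmer} on $\Sph^6$. We derive it by differentiating the cross product, in the manner of Ejiri \cite{Ejiri}. The second identity, and a lower bound for $\kappa$ when $f=0$, were proved on Sasakian $3$-manifolds by Peralta-Salas--Slobodeanu \cite[Propositions 1 and 3]{PS}. The curl spectrum of Berger spheres is computed in \cite[\S5]{Lotay} and \cite[Appendix D]{CV}, but we do not need it. Our tangent frame, and the final comparison with the dimensions of the spaces of rotations and translations, follow \cite{DZ}. The contribution of this paper is to combine these ideas into a short proof of Theorem \ref{main}. All the results just mentioned are proved below in the form in which they are used.
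\end{rema}

\section{Notation and Preliminaries}\label{sec.pre}

Let $x$ be the position vector of $M$, let $\nabla$ and $\Delta=\Div\nabla$ be its Levi--Civita connection and Laplacian, and let $D$ be the flat connection of $\RR^7$. We write $NM$ for the normal bundle of $M$ in $\Sph^6$, and $(\cdot)^N$ for the projection onto it. For tangent fields $X,Y$ and a normal field $V$,
\[
D_YX=\nabla_YX+B(X,Y)-\ang{X,Y}x,\qquad D_YV=\nabla^\perp_YV-A_VY,
\]
where $B$ is the second fundamental form and $A_V$ the shape operator. With $\{\epsilon_\alpha\}$ a local orthonormal tangent frame, the Jacobi operator is (see Simons \cite{Simons})
\begin{equation}\label{eq.def}
\cJ_MV=\Delta^\perp V+\widetilde B(V)+3V,\qquad
\ang{\widetilde B(V),W}=\sum_\alpha\ang{A_V\epsilon_\alpha,A_W\epsilon_\alpha}.
\end{equation}
We call $\lambda$ an eigenvalue if $E_\lambda:=\{V:\cJ_MV=-\lambda V\}\neq0$. By ellipticity, each $E_\lambda$ has finite dimension.

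In polar coordinates the Jacobi operator of $\BC$ is $\partial_r^2+3r^{-1}\partial_r+r^{-2}(\cJ_M-3)$. Hence $r^\gamma V$ is a Jacobi field on $\BC$ exactly when $V\in E_{(\gamma-1)(\gamma+3)}$. As rigid motions preserve minimality,
\begin{equation}\label{eq.geom}
\cV:=\{w^N:w\in\RR^7\}\subset E_{-3},\qquad
\cK:=\{(Sx)^N:S\in\mathfrak{so}(7)\}\subset E_0 ,
\end{equation}
and ($\ddagger$) means that both inclusions are equalities.

On an oriented Riemannian $3$-manifold, let $X\wedge Y$ denote the vector product of tangent vectors, and let $\curl X=(*dX^\flat)^\sharp=\sum_\alpha\epsilon_\alpha\wedge\nabla_{\epsilon_\alpha}X$. On a closed manifold $\curl$ is symmetric in $L^2$. We use the rules $\Div\curl=0$, $\curl\nabla=0$, $\curl(fX)=\nabla f\wedge X+f\curl X$, and the Bochner formula
\begin{equation}\label{eq.bochner}
\operatorname{tr}\nabla^2X-\Ric X=\nabla\Div X-\curl^2X .
\end{equation}

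Finally, let $\HH=\RR\{1,\bi,\bj,\bk\}$ be the quaternions. The octonionic cross product on $\RR^7=\Imag\HH\oplus\HH$ is
\begin{equation}\label{eq.cross}
(a,b)\times(c,d)=\big(\Imag(ac-\bar db),\ da-bc\big).
\end{equation}
Its standard properties (see \cite{HL}) are that $\ang{\xi\times\zeta,\chi}$ is alternating and that
\begin{equation}\label{eq.norm}
\ang{\xi\times\zeta,\xi\times\chi}=|\xi|^2\ang{\zeta,\chi}-\ang{\xi,\zeta}\ang{\xi,\chi}.
\end{equation}
Consequently $J\xi:=x\times\xi$ is an isometry of $T_x\Sph^6$ with $J^2=-1$.

\section{Frames and eigenfunctions on the link}\label{sec.frame}

\subsection{The Hopf map and a global frame}
Identify $(z_1,z_2)\in\Sph^3$ with the unit quaternion $q=z_1+z_2\bj$. Then $\bar q\bi q=(|z_1|^2-|z_2|^2)\bi+2\bar z_1z_2\bk$, which is $\eta(q)$ up to a fixed linear isometry of $\RR^3$. So, in suitable orthonormal coordinates, $M$ is the image of the embedding
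\[
F:\Sph^3\to\Imag\HH\oplus\HH,\qquad F(q)=\tfrac13\big(\sqrt5\,\bar q\bi q,\ 2q\big).
\]
The isometries $\rho_q(a,b)=(\bar qaq,\,bq)$ of $\RR^7$ preserve the product \eqref{eq.cross}, and $F(q'q)=\rho_qF(q')$.

Let $\partial_1,\partial_2,\partial_3$ be the vector fields $\bi q,\bj q,\bk q$ on $\Sph^3$. They satisfy $[\partial_2,\partial_3]=-2\partial_1$ and its cyclic permutations. We identify $\Sph^3$ with $M$ by $F$ and put
\[
e_1=\tfrac32\,\partial_1,\qquad e_2=\sqrt{\tfrac38}\,\partial_2,\qquad e_3=\sqrt{\tfrac38}\,\partial_3 .
\]
Since $dF_1(\sigma)=\frac13\big(\sqrt5(\bi\sigma-\sigma\bi),\,2\sigma\big)$ for $\sigma\in\Imag\HH$, at the point $p=F(1)$ we have
\begin{equation}\label{eq.frame}
p=\tfrac13(\sqrt5\,\bi,\,2),\qquad e_1=(0,\bi),\qquad
e_2=\tfrac1{\sqrt6}(\sqrt5\,\bk,\,\bj),\qquad e_3=\tfrac1{\sqrt6}(-\sqrt5\,\bj,\,\bk).
\end{equation}
The map $\rho_q$ carries the frame at $p$ to the frame at $F(q)$. Thus $e_1,e_2,e_3$ is a global orthonormal frame, and we orient $M$ by it. Its brackets are
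\begin{equation}\label{eq.bracket}
[e_2,e_3]=-\tfrac12e_1,\qquad[e_3,e_1]=-3e_2,\qquad[e_1,e_2]=-3e_3 .
\end{equation}
From $de_\alpha^\flat(e_\beta,e_\gamma)=-\ang{e_\alpha,[e_\beta,e_\gamma]}$ we get
\begin{equation}\label{eq.curlframe}
\curl e_1=\tfrac12e_1,\qquad\curl e_2=3e_2,\qquad\curl e_3=3e_3 .
\end{equation}
In particular each $e_\alpha$ is divergence free, so $\Delta=e_1^2+e_2^2+e_3^2$ on functions.

\subsection{Small eigenvalues of the Laplacian}
Let $U_\mu$ be the space of real functions on $M$ with $-\Delta f=\mu f$. The next lemma is classical; see Tanno \cite{Tanno}.

\begin{lemm}\label{scalar}
The eigenvalues of $-\Delta$ not exceeding $\frac{15}{2}$ are $0$, $3$, $\frac{15}{2}$, with multiplicities $1$, $7$, $8$.
\end{lemm}

\begin{proof}
We have $\Delta=\frac38(\Delta_{\Sph^3}+5\partial_1^2)$, where $\Delta_{\Sph^3}=\partial_1^2+\partial_2^2+\partial_3^2$ is the round Laplacian. The space $L^2(\Sph^3;\CC)$ is the orthogonal sum of the spaces $\cH_{m,n}$ of harmonic polynomials of degree $m$ in $(z_1,z_2)$ and degree $n$ in $(\bar z_1,\bar z_2)$ (see \cite[Chapter 12]{Rudin}). Here $\dim\cH_{m,n}=(m+1)(n+1)-mn=m+n+1$. On $\cH_{m,n}$ we have $\partial_1=\sqrt{-1}\,(m-n)$, so that
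\[
-\Delta=\tfrac38\big((m+n)(m+n+2)+5(m-n)^2\big).
\]
This exceeds $\frac{15}{2}$ if $m+n\geq4$ or $|m-n|\geq2$. Of the remaining pairs, $(0,0)$ gives $0$; the pairs $(1,0),(0,1),(1,1)$ give $3$; and $(2,1),(1,2)$ give $\frac{15}{2}$. The dimensions are $1$, $2+2+3$ and $4+4$.
\end{proof}

\section{The Jacobi operator and the cross product}\label{sec.jacobi}

We first check that $M$ is Lagrangian and that our orientation is compatible with the cross product.

\begin{lemm}\label{lagr}
The map $J$ interchanges $TM$ and $NM$, and $Y\times Z=J(Y\wedge Z)$ for all tangent vectors $Y,Z$ at a point of $M$.
\end{lemm}

\begin{proof}
Using the maps $\rho_q$, it suffices to work at $p$. By \eqref{eq.cross} and \eqref{eq.frame},
\begin{equation}\label{eq.nu}
p\times e_1=\tfrac13(2\bi,-\sqrt5),\qquad
e_2\times e_3=\tfrac16(5\bi-\bi,\,-\sqrt5-\sqrt5)=p\times e_1 .
\end{equation}
This unit vector is orthogonal to $p,e_1,e_2,e_3$. Any three of these four vectors include the pair $p,e_1$ or the pair $e_2,e_3$. So the alternating form $\ang{\xi\times\zeta,\chi}$ vanishes on their span. In other words, $JY$ and $Y\times Z$ lie in $N_pM$ for $Y,Z\in T_pM$. The first assertion follows.

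The trilinear form $\ang{Y\times Z,JW}$ on $T_pM$ vanishes when $Z=Y$, and by \eqref{eq.norm} also when $W=Y$. Hence it is alternating. By \eqref{eq.nu} it equals $1$ on $(e_2,e_3,e_1)$, so it is the volume form $\ang{Y\wedge Z,W}$. This gives the second assertion.
\end{proof}

\begin{prop}\label{jacobi}
For each tangent field $X$ on $M$ we have $\cJ_M(JX)=-J(PX)$, where
\[
P=(\curl+1)(\curl-3)-\nabla\Div .
\]
\end{prop}

\begin{proof}
Differentiating $JX=x\times X$ and using Lemma \ref{lagr}, we find
\[
D_Y(JX)=Y\times X+x\times D_YX=J(Y\wedge X+\nabla_YX)+JB(X,Y).
\]
The first term on the right is normal and the second is tangent. Therefore
\begin{equation}\label{eq.conn}
\nabla^\perp_Y(JX)=J(\nabla_YX+Y\wedge X),\qquad A_{JX}Y=-JB(X,Y).
\end{equation}
Apply the first formula twice, in a frame $\{\epsilon_\alpha\}$ with $\nabla\epsilon_\alpha=0$ at the point considered. Since $\sum_\alpha\epsilon_\alpha\wedge(\epsilon_\alpha\wedge X)=-2X$, this yields
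\[
\Delta^\perp(JX)=J\big(\operatorname{tr}\nabla^2X+2\curl X-2X\big).
\]
The second formula and the Gauss equation for the minimal submanifold $M$ yield
\[
\ang{\widetilde B(JX),JZ}=\sum_\alpha\ang{B(X,\epsilon_\alpha),B(Z,\epsilon_\alpha)}=\ang{2X-\Ric X,Z}.
\]
Substituting in \eqref{eq.def}, we obtain $\cJ_M(JX)=J\big(\operatorname{tr}\nabla^2X-\Ric X+2\curl X+3X\big)$. By \eqref{eq.bochner}, this is $-J(PX)$.
\end{proof}

\section{Nonpositive spectrum of the Jacobi operator}\label{sec.spec}

For $\kappa\in\RR$, let $\cC_\kappa$ be the space of tangent fields on $M$ with $\curl X=\kappa X$.

\begin{lemm}\label{curl}
The only nonzero $\kappa\in[-1,3]$ for which $\cC_\kappa$ can be nontrivial are $\frac12$, $2$ and $3$. Moreover,
\[
\cC_{1/2}=\RR e_1,\qquad\dim\cC_2\leq7,\qquad\dim\cC_3\leq10 .
\]
\end{lemm}

\begin{proof}
Let $\kappa\in[-1,3]\setminus\{0\}$ and $X=fe_1+ue_2+ve_3\in\cC_\kappa$. Then $\Div X=0$. By \eqref{eq.curlframe}, this equation and the three components of $\curl X=\kappa X$ read
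\begin{equation}\label{eq.system}
\begin{aligned}
e_1f&=-e_2u-e_3v, &\qquad e_2v-e_3u&=\big(\kappa-\tfrac12\big)f,\\
e_2f&=e_1u-(\kappa-3)v, & e_3f&=e_1v+(\kappa-3)u .
\end{aligned}
\end{equation}
Together with \eqref{eq.bracket}, they give
\[
\Delta f=-[e_1,e_2]u+[e_3,e_1]v-(\kappa-3)(e_2v-e_3u)=-\kappa(e_2v-e_3u)=-\kappa\big(\kappa-\tfrac12\big)f .
\]
So $X\mapsto f$ is a linear map from $\cC_\kappa$ to $U_{\kappa(\kappa-1/2)}$.

Suppose $X$ is in its kernel. With $f=0$, equations \eqref{eq.system} give
\[
(e_2^2+e_3^2)u=-[e_2,e_3]v=\tfrac12e_1v=\tfrac12(3-\kappa)u .
\]
Multiplying by $u$ and integrating by parts, we get
\[
\int_M\Big((e_2u)^2+(e_3u)^2+\tfrac12(3-\kappa)u^2\Big)=0 .
\]
As $\kappa\leq3$, the fields $e_2$ and $e_3$ annihilate $u$, and by \eqref{eq.system} also $v$. Then so does $e_1=-2[e_2,e_3]$, and $u,v$ are constant. By \eqref{eq.curlframe}, the kernel is thus $\Span\{e_2,e_3\}$ if $\kappa=3$, and zero otherwise.

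On $[-1,3]$ we have $\kappa(\kappa-\frac12)\leq\frac{15}{2}$. For nonzero $\kappa$ in this interval, the values $0$, $3$, $\frac{15}{2}$ are taken only at $\kappa=\frac12$, $2$, $3$, respectively. By Lemma \ref{scalar}, $\cC_\kappa=0$ for the other $\kappa$, and these three spaces have dimensions at most $1$, $7$ and $8+2$. Finally, $e_1\in\cC_{1/2}$ by \eqref{eq.curlframe}.
\end{proof}

The matching lower bounds come from the spaces in \eqref{eq.geom}.

\begin{lemm}\label{lower}
We have $\dim\cV=7$ and $\dim\cK\geq17$.
\end{lemm}

\begin{proof}
By \eqref{eq.nu}, $Je_1=\frac13(2\bar q\bi q,\,-\sqrt5\,q)$ at $F(q)$. For $w=(a,b)\in\RR^7$ we thus have
\[
3\ang{w,Je_1}=2\ang{a,\bar q\bi q}-\sqrt5\ang{b,q},\qquad
3\ang{w,F(q)}=\sqrt5\ang{a,\bar q\bi q}+2\ang{b,q}.
\]
In each sum the first term is even in $q$ and the second is odd, and $\bar q\bi q$ runs over the unit sphere of $\Imag\HH$. So neither sum vanishes identically unless $w=0$. It follows that $\dim\cV=7$ and that $M$ spans $\RR^7$.

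Let $\mathfrak k\subset\mathfrak{so}(7)$ be the kernel of $S\mapsto(Sx)^N$. For $S\in\mathfrak k$, the maps $\exp(tS)$ restrict to a flow of isometries of $M$. This flow commutes with $\curl$, so it preserves $\cC_{1/2}=\RR e_1$, and by continuity the unit field $e_1$. Consider the linear map
\[
\mathfrak k\to T_pM\oplus\RR,\qquad S\mapsto\big(Sp,\ \ang{Se_2(p),e_3(p)}\big).
\]
If $S$ is in its kernel, then the flow fixes $p$ and $e_1(p)$, and rotates the plane of $e_2(p),e_3(p)$ with angular velocity zero. An isometry of the connected manifold $M$ which fixes $p$ and every vector of $T_pM$ is the identity. Hence $S$ vanishes on $M$, and $S=0$. Therefore $\dim\mathfrak k\leq4$ and $\dim\cK\geq21-4=17$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $\lambda\leq0$. By Proposition \ref{jacobi}, $E_\lambda=J\ker(P-\lambda)$. The symmetric operator $\curl$ commutes with $P$, so the finite-dimensional space $\ker(P-\lambda)$ has a basis of curl eigenfields. Let $X\in\cC_\kappa$ belong to this basis.

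Case I. $\kappa=0$. Since $M$ is simply connected, $X=\nabla h$ for some $h\neq0$ of mean zero. The equation $PX=\lambda X$ becomes $-\Delta h=(\lambda+3)h$. As $h$ is nonconstant and $\lambda+3\leq3$, Lemma \ref{scalar} gives $\lambda=0$ and $h\in U_3$.

Case II. $\kappa\neq0$. Then $\Div X=0$, so $\lambda=(\kappa+1)(\kappa-3)$, and $\lambda\leq0$ forces $\kappa\in[-1,3]$. By Lemma \ref{curl}, $(\kappa,\lambda)$ is one of $(\frac12,-\frac{15}{4})$, $(2,-3)$, $(3,0)$.

Conversely, the fields in $\cC_{1/2}$, $\cC_2$, $\cC_3$ and $\nabla U_3$ satisfy $PX=\lambda X$ with the values of $\lambda$ just found. Hence the only nonzero $E_\lambda$ with $\lambda\leq0$ are
\begin{equation}\label{eq.final}
E_{-15/4}=\RR\,Je_1,\qquad E_{-3}=J\cC_2,\qquad E_0=J\cC_3\oplus J\nabla U_3 .
\end{equation}
The first is a line. By Lemmas \ref{scalar} and \ref{curl}, $\dim E_{-3}\leq7$ and $\dim E_0\leq10+7$. Comparing with \eqref{eq.geom} and Lemma \ref{lower}, we conclude that $E_{-3}=\cV$ has dimension $7$ and $E_0=\cK$ has dimension $17$. These two equalities are ($\ddagger$), and the proof is complete.
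\end{proof}

\begin{rema}
The first eigenfield $Je_1=\frac13(2\bar q\bi q,-\sqrt5\,q)$ is the unit normal of the hypersurface $\Sph^2\big(\frac{\sqrt5}{3}\big)\times\Sph^3\big(\frac23\big)\subset\Sph^6$ along $M$, as observed in \cite{DZ}. In \eqref{eq.final}, the summand $J\cC_3$ is Lotay's $10$-dimensional space of infinitesimal Lagrangian deformations. The other seven Jacobi fields come from the first nonconstant eigenfunctions of the Laplacian of $M$.
\end{rema}

\end{document}
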